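\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\BH{\mathbf H}
\newcommand\PP{\mathbb P}
\newcommand\CE{\mathcal E}
\newcommand\CL{\mathcal L}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\CW{\mathcal W}
\newcommand\wt{\widetilde}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\rad{\operatorname{rad}}
\newcommand\rk{\operatorname{rank}}
\newcommand\para[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\begin{document}
\title{Split unipotent elements and quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji used split unipotent elements to normalize the generalized Green
functions of $Sp_{2n}$ and $SO_N$ over a finite field. We give a shorter
proof of his theorem, in all characteristics at once. It rests on a
description of split elements by the signs of a sequence of quadratic forms.
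For non-split $SO_{2n}$, outside the principal series, the original statement
needs an additional sign, which we determine.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be $Sp_{2n}$ or $SO_N$ over a finite field $\Fq$ of characteristic
$p$, with $N$ even if $p=2$. Lusztig's algorithm [L2, \S24] expresses the
generalized Green functions of $G$ through characteristic functions of local
systems on unipotent classes. Each of these functions is known once its value
$\gamma$ at one point is known. Extending [S1], Shoji defined split elements
by normal forms, and stated in [S2, Theorems 4.2, 4.3] that $\gamma=1$ at
these elements. His proof uses a Frobenius version of the restriction theorem,
Spaltenstein's description of the orbits of a centralizer on lines, a list of
reductions between normal forms, and a case analysis of symbols to select a
usable reduction. The sequels [S3], [LuS] use the same method.

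We attach to a unipotent element $u$ a sequence of quadratic forms $Q_i$.
When $G$ is split, $u$ is split exactly when all these forms have sign $+1$.
Passing from $V$ to $x^\perp/\langle x\rangle$ restricts each $Q_i$ to a
hyperplane, and this can create at most one new sign. That sign is easy to
control on every stratum of lines (Proposition 3.3), so no reduction has to be
selected. The theorem for split groups then follows by induction from
Poincar\'e duality, with no restriction theorem and no symbols. Symbols appear
only for non-split groups, where they are needed to state the answer.

We prove Theorem 4.2 and Theorem 4.3\,(ii) of [S2], the former with the
numbering convention explained in Remark 2.9. \emph{Theorem 4.3\,(i) of
\textup{[S2]} is false as stated.} We prove the correct formula
(Theorem 5.2\,(i)) and give a counterexample in $SO_{10}^-$ (Remark 5.6).
The later formulations [S3, Theorem 1.5] and [LuS, 1.7] leave room for such a
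sign, and we claim no priority for observing that one is needed.

The fibration over lines is classical [Sp, II.6], [S1], and the idea of
looking for a rational line with split quotient is Shoji's. The forms $Q_i$
are variants of the invariants of Wall [W] and Hesselink [H]; see also [L3].
We quote Lusztig's general theory, the classification of unipotent classes and
their component groups, and, for non-split groups, the explicit generalized
Springer correspondence. From [S2] we take only definitions.

\section{A reduction formula}

\para{1.1.}
Let $V$ be a space of dimension $N$ over $\bar{\mathbf F}_q$ with Frobenius
map $F$; ``rational'' means defined over $\Fq$. In the symplectic case $V$
carries a rational non-degenerate alternating form $f$. In the orthogonal case
it carries a rational non-degenerate symmetric form $f$ and a quadratic form
$Q$. Here $Q(w)=(-1)^{N-1}f(w,w)$ if $p\ne2$, while $Q$ has polar form $f$ if
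$p=2$. Let $\wt G$ be the isometry group and $G$ its identity component. A
vector $x$ is \emph{singular} if $Q(x)=0$; in the symplectic case all vectors
are singular.

Fix a cuspidal datum $(L,C_0,\CE_0)$. By [L1], [LS] we have
$L=GL_1^m\times G_0$, where $G_0$ is the group of the same kind on a
non-degenerate subspace $V^0$ of codimension $2m$. If $G=SO_{2n}$ and $L$ is a
maximal torus $T$, we take $\dim V^0=2$. We choose $L$ rational, inside the
stabilizer $P=LU_P$ of a rational singular flag of length $m$. Fix
$\varphi_0:F^*\CE_0\simeq\CE_0$, to be normalized in 2.8, and put
$\CW=N_G(L)/L$. For a unipotent $u\in G$, let
\[
\CP_u=\{gP\mid g^{-1}ug\in C_0U_P\},\qquad
d(u)=\tfrac12\bigl(\dim Z_G(u)-\dim L+\dim C_0\bigr).
\]
Put $\BH(u)=H_c^{2d(u)}(\CP_u,\dot\CE)$, where $\dot\CE$ is the local system
obtained from $\CE_0$. We use two results of Lusztig.

\medskip\noindent
(1.1.1) ([L1, 1.2]) If $P'=MU_{P'}$ is parabolic and $v$ lies in a unipotent
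class $C'$ of $M$, then $\{gP'\mid g^{-1}ug\in C'U_{P'}\}$ has dimension at
most $\frac12(\dim Z_G(u)-\dim Z_M(v))$.

\medskip\noindent
(1.1.2) ([L1, 6.5], [L2, 24.2]) For $u$ in a class $C$, we have
$\BH(u)=\bigoplus_\CE V_{(C,\CE)}\otimes\CE_u$, summed over the pairs
$(C,\CE)$ in the series of $(L,C_0,\CE_0)$. The map
$(C,\CE)\mapsto V_{(C,\CE)}$ is a bijection from this series onto the
irreducible representations of $\CW$.

\para{1.2.}
If $G$ is non-split and $L=T$, let $\wt\CW$ be the Weyl group $W_n$ of type
$B_n$, and let $\sigma$ generate $W_1\subset W_n$. Otherwise put $\wt\CW=\CW$
and $\sigma=1$. In all cases $F$ acts on $\CW$ as conjugation by $\sigma$.

Let $(C,\CE)$ be $F$-stable, and let $\wt E$ be an extension of
$E=V_{(C,\CE)}$ to $\wt\CW$. The local system $\CE$ has rank one. By Schur's
lemma, for $u\in C^F$ there is a scalar $\gamma(u,\wt E)$ such that
\[
F\text{ acts on }E\otimes\CE_u\text{ as }\gamma(u,\wt E)\,q^{d(u)}\sigma.
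\]
As a function of $u$, this scalar is a characteristic function of $\CE$. For
the preferred extension it is Lusztig's function $Y_{(C,\CE)}$. In the
notation of [S2], $2d(u)=a_0+r$, and the map $\sigma_{(C,\CE)}$ attached to
$u$ is $\gamma(u,\wt E)q^{d(u)}\sigma$.

\para{1.3.}
Suppose $m\ge1$. The stabilizer of the first line of the flag has a Levi
subgroup $M=GL_1\times G'\supset L$. Objects attached to $G'$ carry a prime;
thus $\CW'=N_M(L)/L$. If $u$ fixes a singular line $\langle x\rangle$, let
$u_x$ be the element induced on $x^\perp/\langle x\rangle$. We view it in $G'$
up to conjugacy, and up to $G'^F$-conjugacy if $u$ and $x$ are rational. For a
unipotent $\wt G'$-class $C'\subset G'$, let $\CQ_{u,C'}$ be the variety of
such lines with $u_x\in C'$. Put $e=e(C')=d(u)-d(v)$, where $v\in C'$.

\begin{stmt}{Lemma 1.4.}
Let $u\in G^F$ be unipotent.

\textup{(i)} We have $\BH(u)\simeq\bigoplus_{C'}H_c^{2e}(\CQ_{u,C'},\CL)$,
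where $\CL$ is a local system with stalks $\BH(u_x)$.

\textup{(ii)} Suppose that $\CQ_{u,C'}$ is smooth and that each component $Z$
contains a rational point $\langle x_Z\rangle$. Then the summand of $C'$ is a
quotient of $\bigoplus_Z\BH(u_{x_Z})(-e)$.

Both statements are compatible with $F$ and with $\CW'$.
\end{stmt}

\begin{proof}
The map $\pi$ sending a flag in $\CP_u$ to its first line has fibres
$\CP_{u_x}$. On $\CQ_{u,C'}$ put $\CL=R^{2d(v)}\pi_!\dot\CE$. Locally this is
the inverse image of a $G'$-equivariant sheaf on $C'$, so it is a local
system. By (1.1.1), the base has dimension $\le e$ and the fibres have
dimension $\le d(v)$. Hence $H_c^{2d(u)}$ of $\pi^{-1}(\CQ_{u,C'})$ is
$H_c^{2e}(\CQ_{u,C'},\CL)$. On varieties of dimension $\le d$, the group
$H_c^{2d}$ is additive over locally closed partitions, because removing
subvarieties of dimension $<d$ does not change it. This gives (i).

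Compatibility with $\CW'$ is the transitivity of induction [L1, \S8]: the
complex induced from $L$ to $G$ is induced from the corresponding complex on
$M$, and $\CW'$ acts through the latter. Finally, $H_c^{2e}(Z,\CL)$ vanishes
if $\dim Z<e$. If $\dim Z=e$, Poincar\'e duality identifies it with the
coinvariants of $\pi_1(Z)$ on $\CL_{x_Z}(-e)$. This gives (ii).
\end{proof}

\section{Unipotent classes and quadratic forms}

\para{2.1.}
Let $\phi$ be a quadratic form with polar form $b$. Its radical $\rad\phi$
consists of the zeros of $\phi$ in the radical of $b$, and its rank is the
codimension of $\rad\phi$. We call $\phi$ \emph{defective} if it is non-zero on
the radical of $b$; this means that $p=2$ and the rank is odd. Write
$\phi\sim\phi'$ if the two forms become isomorphic after adding hyperbolic
planes and zero forms. This relation preserves defectiveness. We recall:

\medskip\noindent
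(2.1.1) If $\phi$ vanishes on a subspace $U$, then $\phi$ is equivalent to its
restriction to the $b$-orthogonal of $U$.

\smallskip\noindent
(2.1.2) If a hyperplane $H$ does not contain $\rad\phi$, then
$\phi|_H\sim\phi$.

\medskip
A non-defective form over $\Fq$ is equivalent to $0$, to the anisotropic
plane, or, for $p\ne2$, to some $\langle c\rangle=ct^2$. Its \emph{sign} is
$+1$ if it is equivalent to $0$ or to $\langle1\rangle$, and $-1$ otherwise.
Adding the anisotropic plane reverses the sign. For $p=2$ the sign is given by
the Arf invariant.

\para{2.2.}
Let $u\in\wt G$ be unipotent and put $D=u-1$. The adjoint of $D$ is
$-u^{-1}D$, so
\begin{equation*}\tag{2.2.1}
(\Ker D^i)^\perp=D^iV.
\end{equation*}
In the orthogonal case put $i_0=0$ and $Q_0=Q$. In the symplectic case put
$i_0=1$ if $p\ne2$, $i_0=2$ if $p=2$, and $Q_{i_0}(w)=f(w,uw)$. For $i$ in
$I=\{i_0,i_0+2,\dots\}$ define
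\[
Q_{i+2}(w)=Q_i(Dw),\qquad R_i=Q_i|_{\Ker D^{i+1}}.
\]
Thus $Q_{i_0+2t}\sim Q_{i_0}|_{D^tV}$. The polar form of $f(w,uw)$ is
$f((u^{-1}-u)w,w')$. It follows that the polar form of $Q_i$ is
\begin{equation*}\tag{2.2.2}
b_i(w,w')=f(\theta_iD^iw,w'),
\end{equation*}
where $\theta_i$ is an invertible polynomial in $u^{\pm1}$. Its radical is
$\Ker D^i$.

If $p=2$, then $Q(Dw)=f(w,uw)=f(w,Dw)$, so $Q_2$ has the same formula in both
cases. Taking adjoints, we get
\begin{equation*}\tag{2.2.3}
Q_i(w)=f(D^{i-1}w,w)\qquad(p=2,\ i\ge2,\ w\in\Ker D^i).
\end{equation*}
Hence $\Ker D^{i-1}\subset\rad Q_i$ in every characteristic. In view of
(2.2.3), the classification of unipotent classes [Sp, I.2.6] reads as follows.

\medskip\noindent
(2.2.4) The $\wt G$-class of $u$ is determined by its Jordan type and the set
of $i$ for which $Q_i$ is defective.

\medskip
Let $\eta=(\eta_i)_{i\in I}$ be a sequence of signs. A rational $u$ has
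\emph{type} $\eta$ if every non-defective $Q_i$ has sign $\eta_i$. It has
\emph{type} $+$ if this holds with all $\eta_i=+1$.

\begin{stmt}{Lemma 2.3.}
If $R_i$ is non-defective, then so are $Q_i$ and $Q_{i+2}$, and
$Q_i\sim R_i\oplus Q_{i+2}$.
\end{stmt}

\begin{proof}
The $b_i$-orthogonal of $U=\Ker D^{i+1}$ is $U'=DV+\Ker D^i$. By assumption
$Q_i$ vanishes on $U\cap U'$. This space contains $\Ker D^i$ and
$D\Ker D^{i+2}$, which gives the first claim. Split off a complement of
$U\cap U'$ in $U$, which is non-degenerate, and apply (2.1.1) to $U\cap U'$.
We obtain $Q_i\sim R_i\oplus Q_i|_{U'}$, and
$Q_i|_{U'}\sim Q_i|_{DV}\sim Q_{i+2}$.
\end{proof}

\para{2.4.}
We recall the normal forms of [S2, 2.5--2.9]. Write the Jordan type as
$\lambda_1\le\dots\le\lambda_s$, adding zero parts so that
$s\equiv N\pmod2$. A part $h>0$ is \emph{marked} if $p\ne2$ and $h\notin I$,
or if $p=2$ and either $h$ is odd or $Q_h$ is defective. Unmarked positive
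parts have even multiplicity. The normal form is an orthogonal sum of blocks.

Let $p\ne2$. Then $u=(1+X/2)(1-X/2)^{-1}$ with $X$ nilpotent. A marked part
$h=\lambda_j$ gives a block with basis $e_1,\dots,e_h$, where $Xe_t=e_{t-1}$,
$f(e_{h+1-t},e_t)=(-1)^{[h/2]+j-t}$, and all other products vanish. A pair of
equal unmarked parts gives a block that is the sum of two $X$-stable isotropic
subspaces.

Let $p=2$. The basic space $J(2l)$ has a basis $e_1,\dots,e_{2l}$ with
$De_t=e_{t-1}$. It carries a $u$-invariant non-degenerate quadratic form $Q$
with $f(e_1,e_{2l})=1$, vanishing on the span of $e_{l+1},\dots,e_{2l}$. An
even marked part $h$ gives the block $J(h)$. The other parts are grouped in
pairs $(h,h)$. Such a pair gives the block $\Sigma^\perp/\Sigma$, where
$\Sigma$ is the diagonal copy of $\Ker D^c$ in $J(h+c)\oplus J(h+c)$, and
$c\in\{1,2\}$ makes $h+c$ even. In the symplectic case one forgets $Q$.

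\begin{stmt}{Proposition 2.5.}
Every normal form has type $+$.
\end{stmt}

\begin{proof}
Let $p\ne2$. On an unmarked block, the image of $D^t$ is a sum of two
subspaces on which $Q_{i_0}$ vanishes, so the block contributes a form
$\sim0$. On a marked block, $Q_{i_0}$ vanishes on
$U=\langle e_1,\dots,e_{[h/2]}\rangle$. The $b_{i_0}$-orthogonal of $U$ is
$U+\langle w\rangle$, where $w=e_{[h/2]+1}$ and $Q_{i_0}(w)=(-1)^{s-j}$. The
image of $D^t$ contains $w$ if $i_0+2t<h$, and lies in $U$ otherwise. By
(2.1.1),
\[
Q_i\sim\bigoplus_{\lambda_j>i,\ \lambda_j\text{ marked}}
\langle(-1)^{s-j}\rangle .
\]
Read from the largest part downwards, these coefficients are $1,-1,1,\dots$.
So $Q_i$ is equivalent to $0$ or $\langle1\rangle$.

Let $p=2$. It suffices to show that on each block, the restriction of $Q$ to
the image of $D^t$ is defective or $\sim0$. In $J=J(2l)$ put
$U=\Ker D^{l-1}$. Then $Q$ vanishes on $U$, by (2.2.1) and $Q(Dw)=f(w,Dw)$.
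The plane $U^\perp/U$ is hyperbolic, since $Q(e_{l+1})=0$. If $t<l$, then
$D^tJ\supset U^\perp$, so $Q|_{D^tJ}\sim0$. If $t\ge l$, then $f$ vanishes on
$D^tJ$, so $Q|_{D^tJ}$ is zero or defective.

For a double block, $\Sigma^\perp=\{(y,z)\mid y+z\in D^cJ\}$. The form
vanishes on the diagonal copy of $D^tJ$ in $D^t\Sigma^\perp$. If
$(y,z)\in D^t\Sigma^\perp$ is orthogonal to this copy, then
$y+z\in\Ker D^t\cap D^{t+c}J\subset U$. Hence
$Q(y)+Q(z)=Q(y+z)+f(y,y+z)=0$. By (2.1.1) the form on $D^t\Sigma^\perp$ is
$\sim0$.
\end{proof}

\para{2.6.}
Let $u$ be a normal form and put $\Gamma=Z_{\wt G}(u)/Z^0_{\wt G}(u)$. For a
marked part $\lambda_j$, define $\dot a_j\in Z_{\wt G}(u)^F$ as follows. On
the block of $\lambda_j$ it is $-1$ if $p\ne2$. If $p=2$, it is $u$ on $J(h)$,
and it is induced by $u\oplus1$ on $\Sigma^\perp/\Sigma$. On the other blocks
it is the identity.

By [SS, IV.2.26] and [Sp, I.2.9, II.6.19], $\Gamma$ is an elementary abelian
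2-group generated by the images $a_j$ of these elements. We have $a_j=a_k$ if
$\lambda_j=\lambda_k$. For $p=2$ we also have $a_j=a_k$ if the two parts
differ by 1, or if they are even and differ by 2. For $Sp_{2n}$ with $p=2$ we
have $a_j=1$ if $\lambda_j\le2$.

Replacing $F$ by $\dot aF$, with $\dot a\in Z_{\wt G}(u)$, gives another
rational form of the pair $(V,u)$, its \emph{twist} by $a\in\Gamma$. By Lang's
theorem all rational forms arise in this way. We write $u_j$ for the twist by
$a_j$.

\begin{stmt}{Proposition 2.7.}
\textup{(i)} Twisting by $a_j$ changes the sign of a non-defective $Q_i$ if and
only if $i<\lambda_j$.

\textup{(ii)} Rational elements of one unipotent $\wt G$-class that have a
common type are conjugate under $\wt G^F$. They are conjugate under $G^F$ if
the class has a marked part.
\end{stmt}

\begin{proof}
The sign changes exactly when $\dot a_j$ acts on $V/\Ker D^i$ by an element
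outside the special orthogonal group of $Q_i$. For $p\ne2$ the determinant of
this element is $(-1)^{\max(0,\lambda_j-i)}$, and $\lambda_j-i$ is odd. For
$p=2$ its Dickson invariant is the parity of
$\rk D^i(\dot a_j-1)=\max(0,2l-1-i)$, where the block is built from $J(2l)$
and $2l\in\{\lambda_j,\lambda_j+1\}$. This gives (i).

For (ii), we show that each $a\ne1$ changes some sign. Write
$a=\prod_{j\in K}a_j$ with $\sum_{j\in K}j$ minimal, and let $j=\max K$. Let
$i$ be the largest element of $I$ below $\lambda_j$; it exists because
$a_j\ne1$. By minimality and the relations in 2.6, no marked part $\lambda_k$
with $k<j$ satisfies $\lambda_k\ge i$. So $Q_i$ is non-defective, and by (i)
twisting by $a$ changes its sign.

Finally, in the orthogonal case $\dot a_j\notin G$. As $F$ acts trivially on
$\Gamma$, also after twisting, the centralizer of any rational element of the
class meets $\wt G^F-G^F$. This gives the last claim.
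\end{proof}

\para{2.8.}
If $N$ is odd, we scale $f$ so that $Q$ has sign $+1$. Then $G$ is non-split
exactly when it is orthogonal and $Q$ has sign $-1$.

For split $G$, the \emph{split elements} are those rationally isometric to a
normal form. By Propositions 2.5 and 2.7, \emph{they are exactly the elements
of type $+$}. For non-split $G$, the split elements are those rationally
isometric to $u_j$, where $j$ is the least index of a marked part
[S2, (2.10.1)].

We apply this to $V^0$ with the induced form. The split elements of $C_0$ form
one $G_0^F$-class, since $C_0$ has a marked part in the orthogonal case. As in
[S2, 4.1], we normalize $\varphi_0$ to be the identity at these elements.

\para{Remark 2.9.}
For $Sp_{2n}$ with $p\ne2$ we have numbered the parts so that $s$ is even, as
in [S2, 3.6\,(a)]. This convention is needed when $q\equiv3\pmod4$. Numbering
only the positive parts would change the split class of type $(2)$ but not
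that of type $(2,4)$. It would therefore give $\gamma=-1$ on the latter, for
$L=GL_1^2\times Sp_2$ in $Sp_6$.

The choice of the Cayley transform in 2.4 is immaterial. For a Springer map
$u=1+cX+\cdots$, replace $Q_1$ by $c^{-1}Q_1$ throughout.

\section{Lines fixed by a unipotent element}

\para{3.1.}
Let $u\in G^F$ be unipotent and put $S_h=\Ker D\cap D^{h-1}V$. Let
$\langle x\rangle$ be a singular line fixed by $u$. Its \emph{depth} is the
integer $h$ with $x\in S_h-S_{h+1}$. Put $H=x^\perp$ and $v=u_x$. By (2.2.1),
$H$ contains $DV$, and it contains $\Ker D^i$ exactly when $i<h$. Write
\[
x=D^{h-1}y,\qquad\omega(x)=f(x,y).
\]
The value $\omega(x)$ does not depend on $y$. Taking adjoints shows that
$\omega(x)=0$ if $p\ne2$ and $h\in I$, and also if $p=2$ and $h$ is odd.

The space $D^iH$ equals $D^iV$ for $i\ge h$, and is a hyperplane in $D^iV$ for
$i<h$. It contains $x$ exactly when $i\le h-2$, or when $i=h-1$ and
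$\omega(x)=0$. Therefore $\rk D^i-\rk(v-1)^i$ is $2$ for $i\le h-2$ and $0$
for $i\ge h$. For $i=h-1$ it is $2$ if $\omega(x)=0$ and $1$ otherwise.

Let $Q_i^v,R_i^v$ be the forms attached to $v$. The pull-back of $Q_i^v$ to
$H$ is $Q_i|_H$, so $Q_i^v\sim Q_i|_H$. Equivalences are over $\Fq$ whenever
$x$ is rational.

\begin{stmt}{Lemma 3.2.}
Let $i\in I$ with $i\ne h-1,h$. If $p=2$, $i=h-2$ and $\omega(x)\ne0$, then
$Q_i^v$ is defective. Otherwise $Q_i^v\sim Q_i$.
\end{stmt}

\begin{proof}
If $i>h$, then $H$ does not contain $\Ker D^{i-1}\subset\rad Q_i$, and (2.1.2)
applies. Let $i\le h-2$, and put $w=D^{h-2-i}y\in\Ker D^{i+2}$. By (2.2.2),
$H$ is the $b_i$-orthogonal of $Dw$. The value $Q_i(Dw)=Q_{i+2}(w)$ is $0$ if
$p\ne2$. If $p=2$, it is $f(x,w)$ by (2.2.3), hence $0$ for $i<h-2$ and
$\omega(x)$ for $i=h-2$. When this value is $0$, (2.1.1) applies. Otherwise
$Q_i|_H$ is defective, because $Dw$ lies in the radical of $b_i|_H$.
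\end{proof}

\begin{stmt}{Proposition 3.3.}
Let $u$ have type $\eta$. Let $C'$ be a class such that
\begin{equation*}\tag{$*$}
\eta_i=\eta_{i+2}\ \text{ whenever }R_i^v=0\text{ for }v\in C'.
\end{equation*}
Then $\CQ_{u,C'}$ is smooth, and each of its components contains a rational
line $\langle x\rangle$ such that $u_x$ has type $\eta$.
\end{stmt}

\noindent
Condition $(*)$ holds if $\eta$ is constant. By Lemma 2.3, it also holds if
$C'$ contains a rational element of type $\eta$.

\begin{proof}
We may assume that $Z=\CQ_{u,C'}$ is non-empty. At most one of $h-1,h$ lies in
$I$; call it $i$. By (2.2.4), 3.1 and Lemma 3.2, fixing $C'$ amounts to fixing
three things: the depth $h$, whether $\omega(x)=0$, and whether $Q_i|_H$ is
defective. By Lemma 3.2, only the sign of $Q_i^v$ has to be controlled. We
shall use the following fact.

\medskip\noindent
(3.3.1) If $Q_i$ vanishes on $H\cap\Ker D^{i+1}$ for some point of $Z$, then
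$\eta_i=\eta_{i+2}$, and $u_x$ has type $\eta$ at every rational point of $Z$.

\medskip
Indeed, since $x\notin D^{i+1}V$, the space $H\cap\Ker D^{i+1}$ maps onto
$\Ker(v-1)^{i+1}$. So $R_i^v=0$ on $C'$. Lemmas 2.3 and 3.2 give
$Q_i^v\sim Q_{i+2}^v\sim Q_{i+2}$, and this form has sign
$\eta_{i+2}=\eta_i$.

Put $Z_h=\PP(S_h)-\PP(S_{h+1})$. In the orthogonal case we must keep only the
singular lines. As $Q(Dw)$ is a non-zero multiple of $f(Dw,w)$, the condition
$Q(x)=0$ is automatic for $h>2$. It means $\omega(x)=0$ for $h=2$, and
$R(x)=0$, in the notation below, for $h=1$. So it merely discards some of the
sets that we now describe.

If $i$ does not exist ($G=Sp_{2n}$, $p=2$, $h=1$), then $Z=Z_h$ and any
rational point will do.

\medskip\noindent
\emph{Case $i=h-1$.}
If $Q_i$ is defective, so is $Q_i|_H$, because $H\supset\Ker D^i$. Then
$Z=Z_h$ and any rational point will do.

Otherwise $R_i$ descends to a quadratic form $R(x)=Q_i(y)$ on $S_h$, whose
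polar form has radical $S_{h+1}$. The hyperplane $H$ is the $b_i$-orthogonal
of $y$. If $R(x)=0$, then $Q_i|_H\sim Q_i$ by (2.1.1). If $R(x)\ne0$ and
$p=2$, then $Q_i|_H$ is defective. If $p\ne2$, then $\omega$ is a non-zero
multiple of $R$. So $Z$ is one of the subsets $\{R=0\}$ and $\{R\ne0\}$ of
$Z_h$, and both are smooth.

Let $Z=\{R=0\}$. Here any rational point will do. If $\rk R\ge3$, then $Z$ is
irreducible and has a rational point. If $\rk R=2$, then $R$ vanishes on the
orthogonal of $x$ in $S_h$, so $\eta_i=\eta_{i+2}$ by (3.3.1). By Lemma 2.3,
$R$ is hyperbolic modulo its radical. Hence both components of $Z$ have
rational points. If $\rk R=1$, the set is empty.

Let $Z=\{R\ne0\}$. This set is irreducible and has rational points. If $p=2$,
any of them will do. If $p\ne2$, then
$Q_i\simeq Q_i|_H\oplus\langle R(x)\rangle$. When $\rk R\ge2$, the form $R$
takes all values in $\Fq^*$, so both signs of $Q_i^v$ occur. When $\rk R=1$,
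(3.3.1) applies.

\medskip\noindent
\emph{Case $i=h$.}
If $Q_i$ is non-defective, then $\omega=0$ and
$\rad Q_i=\Ker D^h\not\subset H$. So $Z=Z_h$, and any rational point will do by
(2.1.2).

Suppose that $Q_i$ is defective, so $p=2$. Choose a rational $z$ with
$Q_i(z)=1$ and $\Ker D^h=\rad Q_i\oplus\langle z\rangle$. The space
$S'=S_h\cap(\rad Q_i)^\perp$ contains $S_{h+1}$ with codimension at most one.
By (2.2.3), $\omega$ is the square of a rational linear form on $S_h/S_{h+1}$.
If $x\notin S'$, then $Q_i|_H\sim Q_i$ is defective. If $x\in S'$, then
$V=H\oplus\langle z\rangle$ and $Q_i|_H$ is non-defective.

In the first situation, $Z$ is the part of $\PP(S_h)-\PP(S')$ where $\omega$
is zero, or the part where it is non-zero. Thus $Z$ is a projective space with
at most two proper rational subspaces removed. It has a rational point, since
no vector space is a union of two proper subspaces. Any such point will do.

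In the second situation, $Z$ is the affine space $x_0+S_{h+1}$, where
$x_0\in S'$ is rational and $f(x_0,z)=1$. Put $H_0=x_0^\perp$. If $Q_i$
vanishes on $H_0\cap\Ker D^{i+1}$, then (3.3.1) applies. Otherwise we can
choose a rational $y'$ in this space such that $Q_i(y')$ has trace $1$ over
$\mathbf F_2$. For $x=x_0+\theta_iD^iy'$ we have
\[
H=\{w+b_i(y',w)z\mid w\in H_0\}.
\]
So $Q_i|_H$ is isomorphic to the form $Q_i(w)+b_i(y',w)^2$ on $H_0$. A
symplectic basis beginning with $y'$ shows that its Arf invariant differs from
that of $Q_i|_{H_0}$ by $Q_i(y')$. Hence both signs occur.
\end{proof}

\section{The generalized Springer correspondence for $SO_{2n}$}

This section is needed only for non-split groups.

\para{4.1.}
Let $G=SO_{2n}$. Put $r=2$ if $p\ne2$, and $r=4$ if $p=2$. In
[L1, 11.7, 13.3] and [LS, \S3], each pair $(C,\CE)$ is labelled by an
unordered pair of sets, called its symbol:
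\[
A=\{\alpha_t+r(t-1)\},\qquad B=\{\beta_t+r(t-1)\}.
\]
Here $\alpha,\beta$ are partitions, written increasingly with zeros allowed,
and $s=|A|+|B|$ is even. An entry is \emph{simple} if it lies in just one of
the rows $A,B$. For non-split $G$, the $F$-stable pairs are those with
$A\ne B$, and we consider only these. We need the following properties of the
correspondence.

\medskip\noindent
(a) We have $L=T$ if and only if $|A|=|B|$. In this case an ordering $(A,B)$
selects the extension $\wt E=(\alpha;\beta)$ of $E$ to $W_n$, where
$(n;\emptyset)$ is the trivial representation. This is the preferred extension
when the least simple entry lies in $B$ [L2, 17.2]. If $L\ne T$, we order the
rows so that $|B|>|A|$; then $\CW=W_m$ with $m=|\alpha|+|\beta|$. In both
cases, the constituents of $\wt E$ restricted to $\wt\CW'$ are obtained by
removing a box from $\alpha$ or $\beta$, which lowers one entry by 1.

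\medskip\noindent
(b) Let $\nu_1\le\dots\le\nu_s$ be the entries, with multiplicity, and let
$\lambda_1\le\dots\le\lambda_s$ be the Jordan type of $C$. Then $\nu_j$ is
simple if and only if $\lambda_j$ is marked. Suppose this is so. If $p\ne2$,
then $\lambda_j=2\nu_j-2j+3$. If $p=2$, put $t=2\nu_j-4j+6$. Then either
$\lambda_j=t$, or $\lambda_j=t-1$ and $\nu_j+1$ is an entry, or
$\lambda_j=t+1$ and $\nu_j-1$ is an entry.

\medskip\noindent
(c) For a simple entry $\nu_j$, put $\kappa_j=(-1)^{j-1}$ if $\nu_j\in B$, and
$\kappa_j=(-1)^j$ if $\nu_j\in A$. The character $\rho$ of $Z_G(u)/Z_G^0(u)$
attached to $\CE$ satisfies $\rho(a_ja_k)=\kappa_j\kappa_k$.

\begin{stmt}{Lemma 4.2.}
Suppose $L\ne G$. One can lower an entry of $(A,B)$ to obtain a symbol
$(A',B')$ with $A'\ne B'$, and find an index $j$, with the following
properties. The entry $\nu_j=\nu_j'$ is simple in both symbols,
$\kappa_j=\kappa'_j$, and the twists $u_j\in C$ and $v_j\in C'$ have a common
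type.
\end{stmt}

\begin{proof}
If $L\ne T$, remove any box. If $L=T$, then $n\ge2$. Remove a box from a
non-empty partition of least size among $\alpha,\beta$; the two sizes then
differ. In both cases $A'\ne B'$.

Say the entry $k$ is lowered to $k-1$. The number of simple entries of $(A,B)$
is even and positive. If they were just $k$ and $k-1$, these would lie in
different rows, and we would get $A'=B'$. So there is a simple entry
$c=\nu_j\notin\{k,k-1\}$. It stays simple, in the same row and the same
position. Hence $\kappa_j=\kappa'_j$.

By Propositions 2.5 and 2.7, a non-defective form $Q_i$ of $u_j$ has sign $-1$
exactly when $i<\lambda_j$, and likewise for $v_j$. If $p\ne2$, then
$\lambda_j=\lambda_j'$ by (b), and we are done. If $p=2$, both parts lie in
$\{t-1,t,t+1\}$, and a marked part equal to $t$ makes $Q_t$ defective. So a
common type exists unless $\{\lambda_j,\lambda_j'\}=\{t-1,t+1\}$.

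In that case one symbol contains $c+1$ and the other contains $c-1$. No symbol
contains all of $c-1,c,c+1$, since entries in a row differ by at least 4. So
the multiplicities of $c-1$ and $c+1$ would both change. This is impossible,
as only those of $k$ and $k-1$ change.
\end{proof}

\section{Main results}

We keep the normalization of $\varphi_0$ made in 2.8.

\begin{stmt}{Theorem 5.1.}
Let $G=Sp_{2n}$ or $SO_N$ be split, and let $u\in C^F$ be a split element.
Then $F$ acts on $\BH(u)$ as the scalar $q^{d(u)}$. Thus $\gamma(u,E)=1$ for
every $E=V_{(C,\CE)}$.
\end{stmt}

\begin{stmt}{Theorem 5.2.}
Let $G=SO_{2n}$ be non-split. Let $(C,\CE)$ be $F$-stable, let
$E=V_{(C,\CE)}$, and let $u\in C^F$ be a split element.

\textup{(i)} If $L\ne T$, then $\gamma(u,E)$ is $1$ when the least simple entry
of the symbol lies in the longer row, and is $-1$ otherwise.

\textup{(ii)} If $L=T$ and $\wt E$ is the preferred extension, then
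$\gamma(u,\wt E)=1$.
\end{stmt}

\begin{stmt}{Corollary 5.3.}
Let $Y^0_{(C,\CE)}$ be the characteristic function of $\CE$ with value $1$ at
a split element. Then $Y_{(C,\CE)}=Y^0_{(C,\CE)}$, except in the second
alternative of Theorem \textup{5.2\,(i)}, where
$Y_{(C,\CE)}=-Y^0_{(C,\CE)}$.
\end{stmt}

\para{5.4.}
We prove Theorem 5.1 by induction on $m$. If $m=0$, then $\CP_u$ is empty
unless $u\in C_0$, and there the statement is the normalization of
$\varphi_0$.

Let $m\ge1$. The element $u$ has type $+$. By Proposition 3.3, each
$\CQ_{u,C'}$ is smooth, and each of its components has a rational point with
$u_x$ of type $+$, hence split. By induction, $F$ acts on $\BH(u_x)(-e)$ as
$q^{d(u_x)+e}=q^{d(u)}$. By Lemma 1.4, $\BH(u)$ is a quotient of a direct sum
of such spaces. \qed

\para{5.5.}
We prove Theorem 5.2 in a stronger form. For an ordered symbol as in 4.1\,(a),
we claim that
\begin{equation*}\tag{5.5.1}
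\gamma(u_j,\wt E)=\kappa_j\qquad\text{for every marked part }\lambda_j.
\end{equation*}
The least such $j$ is odd, because the entries before it come in equal pairs.
For this $j$, the element $u_j$ is split, and $\kappa_j=1$ exactly when
$\nu_j\in B$. So (5.5.1) implies the theorem.

The element $u_k$ is the twist of $u_j$ by $a_ja_k\in Z_G(u)/Z_G^0(u)$. Hence
$\gamma(u_k,\wt E)=\rho(a_ja_k)\gamma(u_j,\wt E)$. By 4.1\,(c), it suffices to
prove (5.5.1) for one $j$.

We use induction on $m$. Suppose $m=0$. If $L\ne T$, the symbol is
$(\emptyset,\{0,r,2r,\dots\})$, and $\gamma(u_1,E)=1=\kappa_1$ by the choice
of $\varphi_0$. If $L=T$, then $G=SO_2$ and $F$ acts trivially on $\BH(1)$.
The symbols $(\{1\},\{0\})$ and $(\{0\},\{1\})$ give the characters of $W_1$
with $\sigma=1$ and $\sigma=-1$ respectively, and (5.5.1) holds for both.

Let $m\ge1$. Choose $(A',B')$, $j$ and a common type $\eta$ as in Lemma 4.2.
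Let $\wt E'\subset\wt E$ be the corresponding representation of $\wt\CW'$, and
$C'$ its class. By (1.1.2) for $G'$, the $E'$-isotypic part of $\BH(u_j)$ lies
in the summand of $C'$ in Lemma 1.4.

By Proposition 3.3, every component of $\CQ_{u_j,C'}$ has a rational point at
which the induced element has type $\eta$. By Proposition 2.7, this element is
$G'^F$-conjugate to $v_j$. So induction and Lemma 1.4\,(ii) show that $F$ acts
on the $E'$-isotypic part of $\BH(u_j)$ as $\kappa_j'q^{d(u_j)}\sigma$, with
$\sigma$ acting through $\wt E'$. On the copy of $\wt E'$ inside $\wt E$, it
acts as $\gamma(u_j,\wt E)q^{d(u_j)}\sigma$. Therefore
$\gamma(u_j,\wt E)=\kappa'_j=\kappa_j$. \qed

\para{Remark 5.6.}
Theorem 4.3\,(i) of [S2] asserts that $\gamma=1$ whenever $L\ne T$. Take
$p\ne2$, $G=SO_{10}^-$, $L=GL_1^3\times SO_4$ and $\lambda=(1,1,3,5)$. This
class carries two pairs in the series of $L$, with symbols
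$(\{0\},\{1,3,5\})$ and $(\{1\},\{0,3,5\})$. Theorem 5.2 gives $\gamma=-1$ and
$\gamma=1$ respectively.

The failure can also be seen directly. Let $u$ be split and let $C'$ have type
$(3,5)$, so that $e=2$ and $\dim\BH(v)=1$. The forms $Q_0$ and $Q_2$ have
opposite signs, so $R_0$ is an anisotropic plane modulo its radical. Hence
$\CQ_{u,C'}$ consists of two affine planes exchanged by $F$. The local system
$\CL$ has order at most 2, so it is constant on each plane. Thus $F$ exchanges
two non-zero summands of $\BH(u)$, and it is not a scalar.

No other representative avoids the sign. The four $G^F$-classes in $C^F$ are
the twists by $a_1,a_3,a_4,a_1a_3a_4$. On them, the two functions $Y$ above
take the values $(-1,1,-1,1)$ and $(1,1,-1,-1)$. The function attached to the
symbol $(\{1,3\},\{0,5\})$, for which $L=T$, takes the values $(1,-1,-1,1)$.
There is no class on which all three equal 1, even if $\varphi_0$ is rescaled.

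\end{document}
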